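\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Wr}{\mathbb{W}_r}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}

\title{Minimal tests for $q$-holonomicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Belletti proved that a sequence in $r$ variables is $q$-holonomic if and only if it satisfies $\binom{2r}{r+1}$ recurrences, one for each set of $r+1$ of the basic operators. We show that exactly $r2^{r-1}$ of these conditions are needed, and that after monomial changes of variables $3r-2$ explicit conditions suffice. If the recurrences are prescribed to lie in arbitrary sets of monomials, the optimal number is $r$. If they are prescribed to lie in arbitrary vector spaces of operators, it is $2$, for every $r\geq2$. As an application, all recurrences of a sequence are generated by two of them.
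\end{abstract}

\section{Introduction}

In one variable, $q$-holonomicity asks for a single equation: a sequence $f_n\in\C(q)$ must be annihilated by a non-zero polynomial in the shift $L$ and the operator $M$ of multiplication by $q^n$. In $r$ variables there are $2r$ operators $L_i,M_i$, generating an algebra $\Wr$, and the definition becomes a bound on the growth of the module $\Wr f$. The notion is due to Zeilberger \cite{Zei90} and Sabbah \cite{Sab93}, and it entered quantum topology with \cite{GL05}.

One would like to recognize this property from the mere existence of recurrences of a prescribed shape. The $r$ obvious ones, in the variables $L_i,M_1,\dots,M_r$, are not enough \cite[Remark 7.3]{GL16}. Zeilberger's counting argument shows that a $q$-holonomic sequence has a recurrence in any $r+1$ of the $2r$ variables \cite[Theorem 7.2]{GL16}, and the main theorem of Belletti \cite{Bel25} is the converse. His criterion has $\binom{2r}{r+1}$ conditions, and we know of no earlier criterion of this kind with fewer.

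Call a family of subspaces $U_1,\dots,U_m\subseteq\Wr$ a \emph{test} if an element of a $\Wr$-module is $q$-holonomic exactly when each $U_i$ contains a non-zero operator annihilating it. We ask how small a test can be.

\begin{mainthm}
Let $r\geq2$.
\begin{enumerate}
\item A family of $(r+1)$-element sets of variables gives a test if and only if it includes every such set that meets all the pairs $\{L_i,M_i\}$. There are $r2^{r-1}$ of these sets (Theorem \ref{thm:coord}).
\item For $t\in\Z$ put $\rho=r(t^2+1)$, and consider the subalgebra generated by the monomials
$$L_1M_1^t,\quad\dots,\quad L_rM_r^t,\quad M_1M_2^{\rho}M_3^{\rho^2}\cdots M_r^{\rho^{r-1}}$$
and their inverses. Any $3r-2$ distinct values of $t$ give a test. This is the least possible size of a test by subalgebras on $r+1$ independent monomials that is stable under perturbation (Theorems \ref{thm:explicit} and \ref{thm:lower}).
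\item The least size of a test by subspaces spanned by monomials is $r$ (Theorem \ref{thm:monomial}).
\item The least size of a test is $2$ (Theorem \ref{thm:two}).
\end{enumerate}
\end{mainthm}

For $r=10$, the $167960$ conditions of \cite{Bel25} are thus replaced by $5120$, $28$, $10$ and $2$. Concretely, the condition in (2) says that $q^{t\sum_j\binom{n_j}{2}}f_{\mathbf n}$ satisfies a linear recurrence whose coefficients are polynomials in $q$ and the single quantity $q^{n_1+\rho n_2+\dots+\rho^{r-1}n_r}$. The tests in (3) and (4) do not depend on $f$, but they are built recursively rather than given by a formula.

One number is left undetermined. If stability is dropped in (2), we prove only the lower bound $2r$. For $r\geq3$ we do not know the exact minimum, which lies between $2r$ and $3r-2$.

Parts (1)--(3) rest on a description of all monomial tests in terms of isotropic subspaces (Theorem \ref{thm:class}). Its module-theoretic input, Lemma \ref{lem:dim} and Proposition \ref{prop:iso}, belongs to the theory of Brookes and Groves \cite{BG00,BG11}; we include short direct proofs. The device in (2), moving a subspace along a curve so that a determinant becomes a non-zero polynomial of low degree, is familiar from rank condensers \cite{GR08,FG15}. Those constructions have quadratic size, and the linear bound here comes from isotropy and positivity over $\R$. Part (4) is inspired by Stafford's two-generator theorem for Weyl algebras \cite{Sta78}.

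Section \ref{sec:main} fixes the definitions, proves the Main Theorem, and ends with the holonomic case (Subsection \ref{ssec:holon}), where the analog of (2) has a quadratic answer. Section \ref{sec:appl} contains applications.

\section{Tests for $q$-holonomicity}\label{sec:main}

\textbf{Notation:} We fix $r\geq2$ and $\kk=\C(q)$. The $\kk$-algebra $\Wr$ is generated by $L_i^{\pm1},M_i^{\pm1}$, for $1\leq i\leq r$, where $L_iM_i=qM_iL_i$ and all other pairs of variables commute. It acts on sequences $\Z^r\to\kk$, with $L_i$ shifting $n_i$ to $n_i+1$ and $M_i$ multiplying by $q^{n_i}$. All modules are left modules.

For $\lambda=(\alpha,\beta)\in\Z^{2r}$ write $x^\lambda=L^\alpha M^\beta$, and let $|\lambda|$ be the $\ell^1$-norm. Then
$$x^\lambda x^\mu=q^{\omega(\lambda,\mu)}x^\mu x^\lambda,\qquad \omega\big((\alpha,\beta),(\alpha',\beta')\big)=\alpha\cdot\beta'-\alpha'\cdot\beta.$$
A subgroup or subspace is \emph{isotropic} if $\omega$ vanishes on it. The \emph{support} of an operator is the set of its exponents, and $\W_S$ is the space of operators supported in $S\subseteq\Z^{2r}$. A \emph{lattice} is a subgroup $B\subseteq\Z^{2r}$; in that case $\W_B$ is a Noetherian domain. A \emph{recurrence} for $f$ is a non-zero $P\in\Wr$ with $Pf=0$.

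\subsection{Monomial tests and isotropic subspaces}

\begin{dfn}
For $f$ in a $\Wr$-module, let $h_f(N)$ be the dimension of the span of the $x^\lambda f$ with $|\lambda|\leq N$. We call $f$ \emph{$q$-holonomic} if $h_f(N)=O(N^r)$.
\end{dfn}

This is the definition used in \cite{Bel25}; see \cite[Section 3]{GL16} for equivalent forms.

\begin{dfn}
Subspaces $U_1,\dots,U_m\subseteq\Wr$ form a \emph{test} of size $m$ if, for every $f$ in every $\Wr$-module, $f$ is $q$-holonomic if and only if it has a recurrence in each $U_i$. Subsets $S_i\subseteq\Z^{2r}$ form a test if the spaces $\W_{S_i}$ do.
\end{dfn}

\begin{lem}\label{lem:dim}
Let $f\neq0$, and let $d$ be the largest rank of a lattice that supports no recurrence for $f$. Then $h_f(N)=\Theta(N^d)$.
\end{lem}
\begin{proof}
The lower bound holds because a lattice of rank $d$ has $\Theta(N^d)$ points with $|\lambda|\leq N$. For the upper bound we use leading monomials, as in \cite{Bel25}. For each set of $d+1$ variables choose a recurrence in those variables with non-negative exponents, and let $c$ exceed all the exponents that occur. If $\eta\in\N^{2r}$ has $d+1$ entries that are at least $c$, one of these recurrences rewrites $x^\eta f$ using exponents in $\N^{2r}$ that are smaller in the degree-lexicographic order. Hence the $x^\eta f$ with $\eta\in\N^{2r}$ and $|\eta|\leq(2r+1)N$ span a space of dimension $O(N^d)$. Multiplication by $x^{(N,\dots,N)}$ embeds the span of the $x^\lambda f$, $|\lambda|\leq N$, in this space.
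\end{proof}

In particular, a $q$-holonomic element has a recurrence supported in every lattice of rank $r+1$.

\begin{prop}\label{prop:iso}
Let $f$ and $d$ be as in Lemma \ref{lem:dim}. There is an isotropic lattice $K$ of rank at most $2r-d$ such that the support of every recurrence for $f$ contains two distinct points congruent modulo $K$.
\end{prop}
\begin{proof}
Let $B$ be a lattice of rank $d$ supporting no recurrence for $f$, and choose an injective homomorphism $\chi_0:B\to\R$. For $a\in\W_B$ put $|a|=\max_{\lambda\in\supp a}e^{\chi_0(\lambda)}$, with $|0|=0$. This is multiplicative and subadditive, and equals $1$ on $\kk^\times$.

\emph{Step 1: a cone of seminorms.} If $e_1,\dots,e_s\in\Wr f$ are linearly independent over $\W_B$, then for some $N_0$ and all $N$,
$$h_f(N+N_0)\geq s\cdot\#\{\lambda\in B:|\lambda|\leq N\}.$$
By Lemma \ref{lem:dim}, $s$ is therefore bounded. Fix a maximal independent family with $e_1=f$. Every $g\in\Wr f$ then satisfies a relation
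\begin{equation}\label{eq:rel}
ag=a_1e_1+\dots+a_se_s,\qquad a,a_i\in\W_B,\quad a\neq0.
\end{equation}
Let $\mathcal C$ be the convex cone of functions $p:\Wr f\to[0,\infty)$ such that
$$p(g+g')\leq p(g)+p(g'),\qquad p(ag)=|a|\,p(g)\quad(a\in\W_B),$$
with the topology of pointwise convergence. Any two non-zero elements of $\W_B$ have a non-zero common left multiple. It follows that $g\mapsto|a_1|/|a|$ does not depend on the choice of \eqref{eq:rel} and is a non-zero element of $\mathcal C$.

Put $\sigma(p)=\sum_ip(e_i)$. By \eqref{eq:rel}, $p(g)\leq C_g\,\sigma(p)$ with $C_g$ independent of $p$. Thus $\sigma>0$ on $\mathcal C\setminus\{0\}$, and $\{\sigma=1\}$ is a non-empty compact convex subset of $\mathcal C$.

\emph{Step 2: a common eigenvector.} Conjugation by a monomial preserves supports, so $(T_\lambda p)(g)=p(x^\lambda g)$ defines a continuous linear action of $\Z^{2r}$ on $\mathcal C$. The Schauder--Tychonoff theorem, applied to $p\mapsto T_\lambda p/\sigma(T_\lambda p)$, gives an eigenvector of $T_\lambda$ with positive eigenvalue. The corresponding eigenspace meets $\mathcal C$ in a non-zero closed convex cone preserved by all the $T_\mu$. Repeating this along a basis of $\Z^{2r}$, we find $0\neq p\in\mathcal C$ and a homomorphism $\chi:\Z^{2r}\to\R$ with
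$$p(x^\lambda g)=e^{\chi(\lambda)}p(g)\qquad\text{for all }\lambda,g.$$
Then $\chi$ extends $\chi_0$, and $p(f)>0$ because $f$ generates the module. Let $K=\ker\chi$. Since $K\cap B=0$, its rank is at most $2r-d$.

We claim that $\chi$ attains its maximum at least twice on the support of any recurrence. Otherwise, dividing by the leading term gives $f=Qf$, with $\chi\leq-\varepsilon<0$ on $\supp Q$. As $Q^n$ has $O(n^{2r})$ terms,
$$p(f)=p(Q^nf)\leq O(n^{2r})\,e^{-n\varepsilon}p(f),$$
which is absurd for large $n$. This proves the assertion about supports.

\emph{Step 3: $K$ is isotropic.} Consider the operators $P$ with $Pf=0$ and $\chi\leq0$ on $\supp P$. Their parts supported in $K$ form a left ideal $J$ of $\W_K$, and $1\notin J$ by the claim.

For $0\neq\kappa\in K$, the lattice $B\oplus\Z\kappa$ has rank $d+1$, so it supports a recurrence. After multiplying by a monomial of $\W_B$, the maximum of $\chi$ on its support is $0$. Hence $J$ contains a non-zero Laurent polynomial in $x^\kappa$. Letting $\kappa$ run through a basis of $K$ shows that $\W_K/J$ has finite dimension $n>0$. Taking determinants in the commutation relation on this space gives $q^{n\omega(\kappa,\kappa')}=1$, so $\omega(\kappa,\kappa')=0$ for all $\kappa,\kappa'\in K$.
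\end{proof}

\begin{thm}\label{thm:class}
For a family of subsets $S_i\subseteq\Z^{2r}$, the following are equivalent:
\begin{enumerate}
\item[(a)] every element of a $\Wr$-module with a recurrence in each $\W_{S_i}$ is $q$-holonomic;
\item[(b)] the same holds for sequences $\Z^r\to\kk$;
\item[(c)] for every isotropic subspace $K\subseteq\Q^{2r}$ of dimension $r-1$, some $S_i$ maps injectively to $\Q^{2r}/K$.
\end{enumerate}
In particular, lattices $B_1,\dots,B_m$ of rank $r+1$ form a test if and only if every such $K$ is complementary to the span of some $B_i$.
\end{thm}
\begin{proof}
Assume (c), and let $f$ be an element that is not $q$-holonomic. Then $d\geq r+1$, so the lattice of Proposition \ref{prop:iso} lies in an isotropic subspace of dimension $r-1$. A set $S_i$ that is injective modulo this subspace supports no recurrence for $f$. Thus (c) implies (a), which trivially implies (b).

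Suppose that (c) fails for $K$. Choose a basis $\kappa_j=(\alpha_j,\beta_j)$ of $K\cap\Z^{2r}$ such that $\alpha_1,\dots,\alpha_s$ are independent and $\alpha_j=0$ for $j>s$. The group
$$Z=\{\mathbf n\in\Z^r:\beta_j\cdot\mathbf n=0\text{ for all }j>s\}$$
has rank $s+1$, and contains $\alpha_1,\dots,\alpha_s$ by isotropy. Choose $v\in Z$ independent of them, let $g$ be the indicator function of $\{v,2v,4v,8v,\dots\}$, and put
$$f=\sum_{c\in\Z^s}(x^{\kappa_1})^{c_1}\cdots(x^{\kappa_s})^{c_s}g.$$
The summands are non-zero on pairwise disjoint subsets of $Z$, so $f$ is well defined. The $x^{\kappa_j}$ commute, and they all fix $f$. Hence $x^\lambda f$ and $x^\mu f$ are proportional whenever $\lambda-\mu\in K$, and $f$ has a two-term recurrence in each $\W_{S_i}$.

The sequence $n\mapsto f_{nv}$ is the indicator function of the powers of $2$. It has arbitrarily long runs of zeros without being eventually zero, so it satisfies no recurrence. Integer linear substitutions preserve $q$-holonomicity \cite[Theorem 5.2(c)]{GL16}, so $f$ is not $q$-holonomic and (b) fails.
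\end{proof}

\subsection{Tests by subsets of the variables}

We identify a set of variables with the lattice generated by their exponents.

\begin{thm}\label{thm:coord}
A family of $(r+1)$-element subsets of $\{L_1,\dots,L_r,M_1,\dots,M_r\}$ is a test if and only if it includes all $r2^{r-1}$ such subsets that meet every pair $\{L_i,M_i\}$.
\end{thm}
\begin{proof}
Let $K$ be isotropic of dimension $r-1$, and extend it to an isotropic subspace of dimension $r$. The latter is complementary to a coordinate subspace $T$ obtained by choosing one variable from each pair \cite[\S41]{Arn89}. So $K\oplus T$ is a hyperplane. Adding to $T$ a coordinate vector outside this hyperplane gives a complement of $K$ of the required kind.

Conversely, let $\mathcal L$ have $r+1$ elements and meet every pair. The other $r-1$ variables commute, so they span an isotropic subspace $K$. The only coordinate subspace complementary to $K$ is the one spanned by $\mathcal L$. Both directions now follow from Theorem \ref{thm:class}.
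\end{proof}

\subsection{Tests by lattices}

\begin{dfn}
A test by lattices of rank $r+1$ is \emph{stable} if it remains a test whenever its members are replaced by lattices of rank $r+1$ whose real spans are sufficiently close to the original ones.
\end{dfn}

Let $\mathcal G$ be the compact manifold of isotropic subspaces of $\R^{2r}$ of dimension $r-1$.

\begin{lem}\label{lem:stable}
Lattices $B_1,\dots,B_m$ of rank $r+1$ form a stable test if and only if every $K\in\mathcal G$ is complementary to the real span of some $B_i$.
\end{lem}
\begin{proof}
The condition is open by compactness of $\mathcal G$, so it is sufficient. Suppose instead that some $K\in\mathcal G$ contains a non-zero vector $v_i$ of each span. Rational subspaces are dense in $\mathcal G$: approximate the vectors of a basis one at a time, each inside the $\omega$-orthogonal of the previous approximations. Take a rational $K'\in\mathcal G$ near $K$, and rational vectors $v_i'\in K'$ near $v_i$. There are lattices $B_i'$ of rank $r+1$ whose spans contain $v_i'$ and are near those of $B_i$. By Theorem \ref{thm:class} they do not form a test.
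\end{proof}

Let $u(t)=(1,\rho,\dots,\rho^{r-1})$, where $\rho=r(t^2+1)$. For $t\in\Z$, let $B(t)$ be the lattice generated by $(0,u(t))$ and the vectors $(\alpha,t\alpha)$, $\alpha\in\Z^r$.

\begin{thm}\label{thm:explicit}
Any $3r-2$ of the lattices $B(t)$ form a stable test.
\end{thm}
\begin{proof}
Let $K\in\mathcal G$ be spanned by the orthonormal columns of $\binom XY$, where $X,Y$ are real $r\times(r-1)$ matrices. Using the map $(\alpha,\beta)\mapsto\beta-t\alpha$, we see that $K$ is complementary to the span of $B(t)$ exactly when
$$D(t)=\det\big(\,Y-tX\ \big|\ u(t)\,\big)\neq0.$$
This is a polynomial of degree at most $3r-3$. By Lemma \ref{lem:stable}, it suffices to show that it is not identically zero. Suppose it is.

Isotropy means $X^TY=Y^TX$. Hence $G=Y-\ii X$ satisfies $G^*G=X^TX+Y^TY=I$, and also $\|X\|\leq1$. Let $w\in\C^r$ be a unit vector orthogonal to the image of $G$.

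For each $r$-th root of unity $\zeta$, choose $t\in\C$ with $r(t^2+1)=\zeta$ and $\operatorname{Im}t\geq0$. Put $u_\zeta=u(t)=(1,\zeta,\dots,\zeta^{r-1})$ and $\varepsilon=|t-\ii|$. From $\varepsilon\,|t+\ii|=1/r$ and $|t+\ii|\geq1$ we get $\varepsilon\leq1/2$. Then $|t+\ii|\geq3/2$, and so $\varepsilon\leq2/(3r)$.

The matrix $Y-tX=G-(t-\ii)X$ satisfies $\|(Y-tX)c\|\geq(1-\varepsilon)\|c\|$ for all $c$. It is therefore injective, and $D(t)=0$ gives $u_\zeta=(Y-tX)c$ for some $c$. Consequently
$$|\langle u_\zeta,w\rangle|\leq\varepsilon\|c\|\leq\frac{\varepsilon}{1-\varepsilon}\|u_\zeta\|\leq\frac{2}{3r-2}\|u_\zeta\|.$$
The $r$ vectors $u_\zeta$ form an orthogonal basis of $\C^r$. Thus $1=\|w\|^2\leq4r/(3r-2)^2$, which is false for $r\geq2$.
\end{proof}

\begin{thm}\label{thm:lower}
A test by lattices of rank $r+1$ has size at least $2r$. If it is stable, it has size at least $3r-2$.
\end{thm}
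\begin{proof}
For the first bound we prove the following by induction on $r\geq2$. Given at most $2r-1$ subspaces $V_i$ of dimension at least $r+1$ in a symplectic space of dimension $2r$, some isotropic subspace of dimension at most $r-1$ meets all of them non-trivially. For $r=2$, three hyperplanes have a line in common. For $r\geq3$, choose $0\neq v\in V_1\cap V_2$. At most $2r-3$ of the $V_i$ do not contain $v$. For these, $V_i\cap v^\perp$ has dimension at least $r$ and embeds in the symplectic space $v^\perp/\langle v\rangle$. Apply the inductive hypothesis there and take the preimage. The bound follows from Theorem \ref{thm:class}.

For the second bound, let $w_j\in H^j(\mathcal G;\Z/2)$ be the Stiefel--Whitney classes of the tautological bundle $\mathcal E$. On the open set of those $K$ complementary to a fixed subspace $V$, projection to $\R^{2r}/V$ trivializes $\mathcal E$. By Lemma \ref{lem:stable}, a stable test of size $m$ covers $\mathcal G$ by $m$ such sets. The usual relative cup product argument then shows that every product of $m$ classes $w_j$ with $j\geq1$ vanishes. So it suffices to prove that
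\begin{equation}\label{eq:sw}
w_1^{2r-2}\cdot w_1w_2\cdots w_{r-1}\neq0,
\end{equation}
since this product has $3r-3$ factors.

Identify $\R^{2r}$ with $\C^r$ so that $\omega$ is the imaginary part of the Hermitian product. The map $K\mapsto K\oplus\ii K$ is a fiber bundle from $\mathcal G$ to the space $\C P^{r-1}$ of complex hyperplanes. Its fiber is the Lagrangian Grassmannian $U(r-1)/O(r-1)$. The tautological hyperplane bundle pulls back to $\mathcal E\oplus\mathcal E$, so the generator of $H^2(\C P^{r-1};\Z/2)$ pulls back to $w_2(\mathcal E\oplus\mathcal E)=w_1^2$. Hence $w_1^{2r-2}$ is Poincar\'e dual to a fiber. The mod $2$ cohomology of the fiber is the exterior algebra on $w_1,\dots,w_{r-1}$ \cite{Bor53,Fuk68}, so $w_1\cdots w_{r-1}$ is its non-zero top class. This proves \eqref{eq:sw}.
\end{proof}

\subsection{Tests by arbitrary sets of monomials}

Call $S_1,\dots,S_r\subseteq\Z^{2r}$ \emph{independent} if $v_1,\dots,v_r$ are linearly independent whenever each $v_i$ is a difference of two distinct points of $S_i$. Independent sets satisfy condition (c) of Theorem \ref{thm:class}.

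\begin{thm}\label{thm:monomial}
There is a test consisting of $r$ independent subsets of $\Z^{2r}$. No test consists of fewer than $r$ subsets.
\end{thm}
\begin{proof}
We construct disjoint finite sets $X_1,X_2,\dots$ recursively. Let $Y=X_1\cup\dots\cup X_{n-1}$, and let $\mathcal K_n$ be the finite family of subspaces of $\Q^{2r}$ spanned by at most $r-1$ differences of points of $Y$, including the zero subspace. Choose a lattice $B$ of rank $r+1$ that meets each of them trivially. Choose $N_n\geq1$ so that $Z=\{\lambda\in B:|\lambda|\leq N_n\}$ has more than $nN_n^r$ points. Finally choose $\tau\in\Z^{2r}$ so that $\tau+Z-Y$ avoids every member of $\mathcal K_n$, and put $X_n=\tau+Z$. A difference of two distinct points of $X_n\cup Y$, not both in $Y$, then lies in no member of $\mathcal K_n$.

Let $S_i$ be the union of the $X_n$ with $n\equiv i\pmod r$. To a difference $v_i$ of distinct points of $S_i$, attach the largest $n$ for which $X_n$ contains one of the two points. These $r$ indices are distinct, and each $v_i$ lies outside the span of those with smaller index. So the $S_i$ are independent.

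If $f$ is $q$-holonomic, then $h_f(N)\leq CN^r$ for some $C$ and all $N\geq1$. For each $n\geq C$, counting dimensions gives a recurrence supported in the set $Z$ of stage $n$, and multiplying it by $x^\tau$ gives one supported in $X_n$. Hence $S_1,\dots,S_r$ is a test.

For the lower bound, note that the constant sequence $1$ is $q$-holonomic and that the sequences $q^{\beta\cdot\mathbf n}$ are linearly independent. So each member of a test contains two distinct points whose difference lies in the isotropic lattice $\Z^r\times0$. Any $r-1$ such differences lie in an isotropic subspace of dimension $r-1$. A test of size less than $r$ would therefore violate Theorem \ref{thm:class}.
\end{proof}

By Theorem \ref{thm:class}(b), the lower bounds obtained so far remain valid if tests are only required to work for sequences $\Z^r\to\kk$. The lower bound in the next subsection uses general modules.

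\subsection{A test of size two}

The following lemma packs many relations into one. Its proof is a $q$-difference form of restriction to a non-characteristic hyperplane. It is essential that the $\ell_i$ depend only on $E$ and $m$.

\begin{lem}\label{lem:sep}
Let $E\subseteq\Wr$ be a finite-dimensional subspace and let $m\geq1$. There are $\ell_1,\dots,\ell_m\in\Wr$ with the following property. Let $f_0,\dots,f_m$ be elements of a $\Wr$-module, each with a recurrence in $E$, and let $g_i=Q_if_i$ with $Q_i\in E$. If
$$g_0+\ell_1g_1+\dots+\ell_mg_m=0,$$
then $g_0=\dots=g_m=0$.
\end{lem}
\begin{proof}
We may assume that $E=\W_X$ with $X$ finite. Choose a primitive vector $\xi\in\Z^{2r}$ such that $\omega(\cdot,\xi)$ is injective on $X$, and choose $\eta\in\Z^{2r}$ with $\omega(\eta,\xi)=1$. Put $z=x^\xi$, $y=x^\eta$ and $A=\W_H$, where $H=\{\lambda:\omega(\lambda,\xi)=0\}$. Then $z$ is central in $A$, and
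$$yz=qzy,\qquad yA=Ay,\qquad\Wr=\bigoplus_{j\in\Z}Ay^j.$$

\emph{Step 1: a uniform bound.} We claim that there is $e$, depending only on $X$ and the choices just made, with the following property. Whenever $f$ has a recurrence in $E$ and $g=Qf$ with $Q\in E$,
\begin{equation}\label{eq:block}
\Wr g=\sum_{s\leq j<s+e}Ay^jg\qquad\text{for every }s\in\Z.
\end{equation}
It is enough to treat recurrences with a fixed support $Y\subseteq X$. Let $R=\kk[a_\lambda^{\pm1},b_\mu]$, with indeterminates indexed by $\lambda\in Y$ and $\mu\in X$. In $R\otimes\Wr$ put $\tilde P=\sum a_\lambda x^\lambda$ and $\tilde Q=\sum b_\mu x^\mu$.

As a Laurent polynomial in $y$, the operator $\tilde P$ has highest and lowest coefficients that are units of $R\otimes A$. So the quotient of $R\otimes\Wr$ by the left ideal generated by $\tilde P$ is finitely generated over the Noetherian ring $R\otimes A$. Its submodule $\sum_j(R\otimes A)y^j\tilde Q$ is therefore generated by the $y^j\tilde Q$ with $j$ in an interval of some finite length $e$. Multiplying by powers of $y$ shows that any interval of that length will do. Specializing the $a_\lambda$ and $b_\mu$ gives \eqref{eq:block}.

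\emph{Step 2: interpolation.} The powers of $q$ are distinct, so there are $\ell_1,\dots,\ell_m\in\kk[z]$ such that, for $0\leq j<(m+1)e$,
$$\ell_i(q^j)=\begin{cases}1&\text{if }ie\leq j<(i+1)e,\\0&\text{otherwise.}\end{cases}$$
Let the $g_i$ be as in the statement and put $\mathcal M=\sum_i\Wr g_i$. Applying $y^j$ to their relation gives
$$y^jg_0+\sum_{i=1}^m\ell_i(q^j)\,y^jg_i\in(z-1)\mathcal M.$$
Now $(z-1)\mathcal M$ is an $A$-submodule. The values $0\leq j<e$, together with \eqref{eq:block}, show that it contains $\Wr g_0$. The values $ie\leq j<(i+1)e$ then show that it contains $\Wr g_i$. So $\mathcal M=(z-1)\mathcal M$, and applying $y^{-j}$ yields
\begin{equation}\label{eq:div}
\mathcal M=(z-q^j)\mathcal M\qquad\text{for all }j\in\Z.
\end{equation}

\emph{Step 3: vanishing.} Put $C=\kk[z^{\pm1}]$. By \eqref{eq:block}, $\mathcal M$ has finitely many generators $v_i$ over $A$. By generic freeness there is $0\neq c\in C$ such that $\mathcal M[c^{-1}]$ is free over $C[c^{-1}]$; we recall the argument. Let $u_1,\dots,u_b$ be monomials generating the algebra $A$. Order the elements $u^\gamma v_i$, $\gamma\in\N^b$, degree-lexicographically in $\gamma$ and then by $i$. Let $\mathfrak a_{\gamma,i}\subseteq C$ be the ideal of elements that multiply $u^\gamma v_i$ into the $C$-span of its predecessors. We have $\mathfrak a_{\gamma,i}\subseteq\mathfrak a_{\gamma+\gamma',i}$, so by Dickson's lemma the non-zero ones among these ideals contain a common element $c\neq0$. The $u^\gamma v_i$ with $\mathfrak a_{\gamma,i}=0$ form a basis of $\mathcal M[c^{-1}]$.

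Choose $j$ with $c(q^j)\neq0$. Then $z-q^j$ is not a unit of $C[c^{-1}]$, so \eqref{eq:div} forces $\mathcal M[c^{-1}]=0$. As $c$ is central in $A$, a power of $c$ annihilates $\mathcal M$. The annihilator of $\mathcal M$ in $C$ is thus a non-zero ideal. It is invariant under $z\mapsto qz$, because $y\mathcal M=\mathcal M$. Since $q$ is not a root of unity, it is all of $C$, and $\mathcal M=0$.
\end{proof}

\begin{thm}\label{thm:two}
There are two subspaces $U_1,U_2\subseteq\Wr$ such that an element of a $\Wr$-module is $q$-holonomic if and only if it has a recurrence in $U_1$ and a recurrence in $U_2$. No single subspace is a test.
\end{thm}
\begin{proof}
First let $P$ have at least two terms, and let $\delta:\Z^{2r}\to\Z$ be a homomorphism that is not constant on $\supp P$. The width of a support with respect to $\delta$ is additive under products. So the class of $1$ in $\Wr/\Wr P$ has no recurrence supported in $\ker\delta$. This lattice has rank $2r-1>r$, so that class is not $q$-holonomic. A test of size one would contain a recurrence $P$ for the constant sequence. Such a $P$ has at least two terms, so no such test exists.

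Now fix a test by lattices $B_1,\dots,B_m$ of rank $r+1$, and isomorphisms $\theta_i:\Z^{r+1}\to B_i$. Let $\mathcal D_n$ be the space of functions $a:\{0,\dots,n\}^{r+1}\to\kk$, and put $\phi_i(a)=\sum_\nu a(\nu)x^{\theta_i(\nu)}$. If $a\neq0$, then each $\phi_i(a)$ is a non-zero element of $\W_{B_i}$.

We define finite-dimensional spaces $V_1,V_2,\dots$ recursively. Let $E_n$ be spanned by $L_1-1$, by $V_1,\dots,V_{n-1}$ and by the spaces $\phi_i(\mathcal D_n)$. Let $\ell_{n,1},\dots,\ell_{n,m}$ be given by Lemma \ref{lem:sep} for $E_n$, and put
$$\Phi_n(a)=\sum_{i=1}^m\ell_{n,i}\,\phi_i(a),\qquad V_n=\Phi_n(\mathcal D_n).$$
The lemma, with all $f_i$ equal to $f$, gives the following.
\begin{itemize}
\item[$(*)$] Suppose that $f$ has a recurrence in $E_n$, and that $(Q_0+\Phi_n(a))f=0$ for some $Q_0\in E_n$ and $0\neq a\in\mathcal D_n$. Then $\phi_i(a)f=0$ for all $i$, so $f$ is $q$-holonomic.
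\end{itemize}
In particular $\Phi_n$ is injective. Otherwise $(*)$ would show that the class of $1$ in $\Wr/\Wr(L_1-1)$ is $q$-holonomic, contrary to the first paragraph. Define
$$U_1=\sum_{n\text{ odd}}V_n,\qquad U_2=\sum_{n\text{ even}}V_n.$$

Let $f$ be $q$-holonomic. The linear map $a\mapsto(\phi_1(a)f,\dots,\phi_m(a)f)$ on $\mathcal D_n$ has rank $O(n^r)$, while $\dim\mathcal D_n=(n+1)^{r+1}$. So for all large $n$ its kernel contains some $a\neq0$, and $\Phi_n(a)$ is a recurrence for $f$ in $V_n$. Hence $f$ has recurrences in both $U_1$ and $U_2$.

Conversely, let $\sum_{n\text{ odd}}\Phi_n(a_n)$ and $\sum_{n\text{ even}}\Phi_n(a_n)$ be recurrences for $f$, and let $n$ be the largest index with $a_n\neq0$. One of the two has the form $Q_0+\Phi_n(a_n)$ with $Q_0\in E_n$, and the other lies in $E_n$. By $(*)$, $f$ is $q$-holonomic.
\end{proof}

\subsection{The holonomic case}\label{ssec:holon}

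Let $A_r$ be the complex Weyl algebra, which acts on generating functions of sequences. Let $V$ be the span of its generators $x_1,\dots,x_r,\partial_1,\dots,\partial_r$, with the commutator as symplectic form. Holonomic elements and tests are defined as before, using the filtration by total degree. Subspaces of $V$ form a test if the subalgebras they generate do.

\begin{thm}\label{thm:weyl}
Subspaces $B_1,\dots,B_m\subseteq V$ of dimension $r+1$ form a test if and only if every isotropic subspace of $V$ of dimension $r-1$ is complementary to one of them. Consequently, Theorem \ref{thm:coord} holds for the pairs $\{x_i,\partial_i\}$, and the least size of a test by such subspaces is $(r^2+3r-2)/2$.
\end{thm}
\begin{proof}
A holonomic element has a recurrence in each of the subalgebras, by counting dimensions. If $f$ is not holonomic, its characteristic variety in $V^*$ has a smooth point where its dimension is at least $r+1$. By Gabber's involutivity theorem (\cite{Gab81}, see \cite[Chapter 11]{Cou95}), the conormal space $K\subseteq V$ at that point is isotropic. It has dimension at most $r-1$. If $B_i\cap K=0$, the variety projects dominantly to $B_i^*$. No non-zero polynomial in $B_i$ then vanishes on it, and so, taking symbols, $f$ has no recurrence in the subalgebra generated by $B_i$.

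Conversely, let $K$ be isotropic of dimension $r-1$. The class of $1$ in $A_r/A_rK$ has growth $\Theta(N^{r+1})$, and it has a recurrence in every $B_i$ that meets $K$ non-trivially. This proves the criterion, and the proof of Theorem \ref{thm:coord} applies unchanged.

The isotropic subspaces of dimension $r-1$ form a projective variety of dimension $D=(r^2+3r-4)/2$. Those meeting a given $B_i$ non-trivially form a hyperplane section in the Pl\"ucker embedding, and any $D$ such sections have a common point. On the other hand, we can choose each $B_i$ complementary to one point of every component of the intersection of the previous sections. The dimension then drops at each step, and $D+1$ sections have empty intersection.
\end{proof}

\section{Applications}\label{sec:appl}

We record two consequences. The first is a certificate of $q$-holonomicity that involves only the exponents of $r$ recurrences. The second concerns generators for the ideal of all recurrences.

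\subsection{Recurrences in general position}

\begin{cor}
An element of a $\Wr$-module is $q$-holonomic if and only if it has $r$ recurrences with independent supports.
\end{cor}
\begin{proof}
Sufficiency follows from Theorem \ref{thm:class}, and necessity from Theorem \ref{thm:monomial}.
\end{proof}

\subsection{Generators of recurrence ideals}

Stafford \cite{Sta78} proved that left ideals of the Weyl algebra have two generators. He conjectured that its finitely generated torsion modules are cyclic, which was recently proved in \cite{AMP26}. For $\Wr$, Sabbah proved that $q$-holonomic modules are cyclic \cite[Corollary 2.1.6]{Sab93}. Lemma \ref{lem:sep} gives the $q$-analogs of both of Stafford's statements.

\begin{cor}
Every finitely generated $\Wr$-module in which each element has a recurrence is cyclic. Every non-zero left ideal $I\subseteq\Wr$ is generated by two elements, the first of which can be any non-zero $P\in I$.
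\end{cor}
\begin{proof}
Let $g_0,\dots,g_m$ generate the module, and let $E$ be spanned by $1$ and a recurrence for each $g_i$. By Lemma \ref{lem:sep}, all the $g_i$ vanish in the quotient by the submodule generated by $g_0+\sum_i\ell_ig_i$. So this element generates the module. For the second statement, apply the first to $I/\Wr P$, whose elements all have recurrences because $\Wr$ is a Noetherian domain.
\end{proof}

For example, the colored Jones function of a link in $S^3$ is $q$-holonomic \cite{GL05}. Whatever the number of components, all of its recurrences follow from two of them, and one of the two may be chosen freely.

\end{document}
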